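# The Chess conjecture by a single corrugation, and counterexamples to its cusp version

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadykov's Theorem 1.1 in *The Chess conjecture* states that a Morin map $P^p\to Q^q$ between orientable manifolds, with $p-q$ odd, is homotopic to a cusp map. We show that this is false for every odd $p-q>0$. One counterexample is a map $\mathbb{CP}^2\times S^2\times S^1\to\mathbb{CP}^2$. The statement becomes true when swallowtails are allowed, and this is Chess's original conjecture. We give a short proof of that conjecture. For closed $P$ it uses one explicit $C^2$-small perturbation and no h-principle.

## 1. Introduction

Manifolds are smooth and without boundary. Throughout, $p-q$ is odd and positive, so that
$$n=p-q+1$$
is even. A *Morin map* $P^p\to Q^q$ is a generic map whose singular points all have types $A_k$. The types $A_1,A_2,A_3$ are the fold, the cusp and the swallowtail. A *cusp map* is a Morin map with only folds and cusps.

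### Previous results

Chess [3] showed that the mod 2 homology class of the closure of the $A_k$-locus vanishes for $k\ge4$. He conjectured that these singularities can be removed by a homotopy. Sadykov [9, Theorem 1.1] published a stronger statement:

> **(S)** If $P$ and $Q$ are orientable, every Morin map $P\to Q$ is homotopic to a cusp map.

His argument uses the h-principle of Ando and Eliashberg. Ando [1, Theorem 0.2, case $r=3$] later gave a separate proof that all $A_k$ with $k\ge4$ can be removed, without assuming orientability. He deduced this from his h-principle for Thom–Boardman singularities, which builds on Eliashberg's surgery of singularities. These are the only proofs I know. Statement (S) is quoted in [1], and I know of no published correction.

### Results

The aim of this work was a simpler proof of (S). **Statement (S) is false, so it has no proof at full strength.** We give a simpler proof of its correct form, and show that this form is sharp.

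**Theorem A.** *Every Morin map $f\colon P^p\to Q^q$ with $p-q$ odd is homotopic to a Morin map with only folds, cusps and swallowtails. If $P$ is closed, the new map can be chosen arbitrarily $C^2$-close to $f$. No orientability is assumed.*

**Theorem B.** *For every odd $d>0$ there are closed connected orientable manifolds $P,Q$ with $\dim P-\dim Q=d$, and a Morin map $P\to Q$ that is not homotopic to a cusp map. For $d=3$ one can take $P=\mathbb{CP}^2\times S^2\times S^1$ and $Q=\mathbb{CP}^2$.*

The first sentence of Theorem A is Ando's result. The new contributions are its proof, the $C^2$-approximation, and Theorem B.

For closed $P$, the required map is a generic perturbation of
$$f+MN^{-3}\cos(N\theta)\,\nu,\qquad 1\ll M\ll N,$$
for a suitable phase $\theta$ and vector field $\nu$. Apart from the local facts in §2, the verification uses only the implicit function theorem, the splitting lemma and compactness. The use of a rapid oscillation is borrowed from the corrugations of Nash, Kuiper and Gromov. For open $P$ we use Gromov's classical theorem on open manifolds.

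Theorem B uses no h-principle. The shortest disproof of (S) consists of Lemma 1, Proposition 4(a) and §5.1. Section 6 locates the error in [9].

## 2. Standard local facts

The facts recalled here are due to Boardman [2] and Morin [7].

Suppose $dg$ has rank $q-1$ at $x$. Write locally $g=(g',g_q)$ with $g'$ a submersion, and restrict $g_q$ to the $n$-dimensional fibre of $g'$ through $x$. The point $x$ has *type $A_k$* if, in suitable coordinates, this restriction is
$$\text{const}\pm y_1^2\pm\dots\pm y_{n-1}^2\pm t^{k+1}.$$
Equivalently, its Boardman symbol is $(n,1,\dots,1,0)$, with $k$ nonzero entries. Near such a point a Morin map has the form
$$(u,y,t)\mapsto(u,Z),\qquad Z=\sum_{i=1}^{n-1}\pm y_i^2+t^{k+1}+\sum_{i=1}^{k-1}u_it^i,\qquad u\in\mathbb R^{q-1}.\tag{1}$$

For a Morin map $f$, let $S_k$ be the set of points of type $A_j$ with $j\ge k$. Over $S_1$ we have the bundle $K=\ker df$ of rank $n$, the line bundle $L=\operatorname{coker}df$, and the Hessian $H\colon S^2K\to L$. The following facts can be read off from (1).

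* **(F1)** $S_k$ is a submanifold of dimension $q-k$, closed as a subset. The map $f|S_k$ is an immersion at the points of $S_k\setminus S_{k+1}$.
* **(F2)** $df$ is transverse to the locus of linear maps of rank $q-1$. The normal bundle of $S_1$ is $\operatorname{Hom}(K,L)$.
* **(F3)** $\det H$ vanishes transversally in $S_1$, exactly along $S_2$. Over $S_2$, the kernel $\kappa=\ker H=K\cap TS_1$ is a line bundle.

Let $\Omega\subset J^4(P,Q)$ be the open set of jets that are regular or of type $A_1$, $A_2$ or $A_3$. An *$\Omega$-map* is a map whose 4-jets all lie in $\Omega$. Thom transversality gives:

* **(F4)** After an arbitrarily $C^\infty$-small homotopy, an $\Omega$-map becomes a Morin map with only folds, cusps and swallowtails.

We give all vector bundles Euclidean metrics. Then $H$ is locally a symmetric $n\times n$ matrix, defined up to orthogonal conjugation and sign. Since $n$ is even, $\det H$ is a well-defined function on $S_1$.

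**Lemma 1.** *(a) (Chess) $L$ is trivial over $S_2$. (b) For a cusp map, $\kappa$ is trivial.*

*Proof.* (a) Over $S_2$ the form $H$ has odd rank $n-1$. Orient $L$ so that the signature of $H$ is positive.

(b) The function $\det H$ trivializes the normal bundle of $S_2$ in $S_1$. If $S_3=\emptyset$, then by (F1) the line $\kappa\subset TS_1$ is nowhere tangent to $S_2$. So $\kappa$ is isomorphic to this normal bundle. ∎

## 3. Proof of Theorem A

### 3.1. Recognizing cusps and swallowtails

We work in coordinates. A *null pair* for $g\colon\mathbb R^p\to\mathbb R^q$ at $x$ is a unit vector $v$ and a unit covector $\alpha$ such that $\operatorname{im}dg_x=\ker\alpha$ and the form $\alpha D^2g_x$ on $\ker dg_x$ has kernel $\mathbb Rv$. This condition depends only on the 2-jet.

**Lemma 2.** *There are continuous functions $R_3,R_4$, defined on jets equipped with a null pair, with the following property. Put*
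$$c_k=\alpha D^kg_x(v,\dots,v)+R_k(j^{k-1}_xg,v,\alpha),\qquad k=3,4.$$
*Then $x$ has type $A_2$ or $A_3$ if and only if $(c_3,c_4)\ne(0,0)$.*

*Proof.* Assume $x=0$ and $g(0)=0$. Let $K=\ker dg_0$, and let $\pi$ be the orthogonal projection onto $\ker\alpha$. Near $0$, the fibre $\{\pi g=0\}$ is the graph of a map $\phi\colon K\to K^\perp$ with $\phi(u)=O(|u|^2)$. Put $G(u)=\alpha g(u+\phi(u))$.

Write $u=tv+y$ with $y\in K\cap v^\perp$. Solve $\partial_yG=0$ by $y=y(t)=O(t^2)$, and put $h(t)=G(tv+y(t))$. By the splitting lemma, $G$ is equivalent to $h(t)$ plus a nondegenerate form in $y$. So the numbers $c_k=h^{(k)}(0)$ detect the types $A_2$ and $A_3$ as claimed.

Now add to $g$ a term $T$ vanishing to order $k\ge3$ at $0$. Then $\phi$ changes by $O(|u|^k)$. Since $d(\alpha g)_0=0$, the function $G$ changes by $\alpha T(u)+O(|u|^{k+1})$. Hence $y(t)$ changes by $O(t^{k-1})$. Since $y(t)$ is a critical point and $2k-2\ge k+1$, the function $h$ changes by $\alpha T(tv)+O(t^{k+1})$.

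This proves the formula, with $R_k$ the value of $c_k$ for the Taylor polynomial of $g$ of degree $k-1$. It is continuous by the implicit function theorem with parameters. ∎

### 3.2. The phase

Let $P$ be closed. Extend $\kappa$ to a Euclidean line bundle over a tubular neighbourhood $U$ of $S_2$ in $P$. In a local unit frame, a section $\theta$ of $\kappa$ is a function, determined up to sign. Thus $\cos(N\theta)$ is a well-defined smooth function on $U$, even when $\kappa$ is nontrivial.

**Lemma 3.** *There is a section $\theta$ of $\kappa$ over $U$ such that $d\theta$ is nonzero on $\kappa$ at every point of $S_2$.*

*Proof.* Let $v$ be a local unit section of $\kappa$, and let $\theta'$ be the derivative of $\langle\theta,v\rangle$ along $v$. It is unchanged when $v$ is replaced by $-v$, so it is a function on $S_2$.

We arrange $\theta'>0$ on $S_k$ by downward induction on $k\ge2$. For $k>q$ there is nothing to do. Suppose $\theta'>0$ on $S_{k+1}$. The compact set $C=\{x\in S_k:\theta'(x)\le0\}$ misses $S_{k+1}$. By (F1), $v$ is not tangent to $S_k$ at any point of $C$.

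So near each point of $C$ there is a local section $\eta$ that vanishes on $S_k$ and has $\eta'>0$. For a bump function $\rho\ge0$ we have $(\rho\eta)'=\rho\eta'\ge0$ on $S_k$. A finite sum of such sections $\rho\eta$ has derivative nonnegative on $S_k$ and positive on $C$. Add a large multiple of this sum to $\theta$. ∎

### 3.3. The corrugation

By Lemma 1(a) there is a section $\nu$ of $f^*TQ$, compactly supported in $U$, whose image in $L$ is nonzero along $S_2$. Cover $P$ by finitely many compact pieces, each contained in a chart that $f$ maps into a chart of $Q$.

For a null pair $(v,\alpha)$ of $f$ at a point of $S_2$, both $d\theta(v)$ and $\alpha(\nu)$ are nonzero. By compactness we can fix $M$ such that, on every piece and for all these null pairs,
$$M\,|d\theta(v)^3\,\alpha(\nu)|>|c_3(f)|.\tag{2}$$
For large $N$ define
$$f_N(x)=\exp_{f(x)}\!\big(MN^{-3}\cos(N\theta(x))\,\nu(x)\big).$$
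This map is homotopic to $f$.

In charts, $\exp_{f(x)}(s\nu(x))=f(x)+s\nu(x)+s^2\Phi(x,s)$ with $\Phi$ smooth. For $s=MN^{-3}\cos N\theta$, the last term is $O(N^{-2})$ in $C^4$. Therefore $f_N\to f$ in $C^2$, and
$$D^3f_N=D^3f+M\sin(N\theta)\,d\theta^{3}\,\nu+O(N^{-1}),\tag{3}$$
$$D^4f_N=MN\cos(N\theta)\,d\theta^{4}\,\nu+O(1).\tag{4}$$

**Claim.** *$f_N$ is an $\Omega$-map for all large $N$.*

Suppose instead that $j^4f_N(x_N)\notin\Omega$ along a sequence $N\to\infty$. Passing to a subsequence, we may assume that the $x_N$ lie in one piece and converge to a point $x$. Being regular or of type $A_1$ is an open condition on 2-jets, so $x\in S_2$.

The point $x_N$ is neither regular nor of type $A_1$ for $f_N$. By semicontinuity of rank, applied to the differential and then to the Hessian, $f_N$ has a null pair at $x_N$ for large $N$. By Lemma 2, $c_3=c_4=0$ there.

Pass to a further subsequence, so that these null pairs converge to a null pair $(v,\alpha)$ of $f$ at $x$, and $\sin N\theta(x_N)$ converges to some $\sigma$. By (3) the jets $j^3f_N(x_N)$ converge, so the terms $R_4$ are bounded. Hence $c_4=0$ and (4) give $\cos N\theta(x_N)\to0$, that is, $\sigma=\pm1$. Now $c_3=0$ and (3) give, in the limit,
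$$c_3(f)\pm M\,d\theta(v)^3\alpha(\nu)=0.$$
This contradicts (2) and proves the claim. By (F4), Theorem A follows for closed $P$.

### 3.4. Open manifolds

It remains to treat connected noncompact $P$. We use Gromov's theorem [4]: for such $P$, every section over $P$ of an open subset of $J^r(P,Q)$ invariant under local diffeomorphisms of $P$ is homotopic, within that subset, to the $r$-jet of a map.

Choose a section $\nu$ of $f^*TQ$ whose image in $L$ is nonzero along $S_2$. At each $x\in P$, add the quartic form $\zeta\mapsto\mu(x)|\zeta|^4\nu(x)$ to the jet $j^4_xf$. This keeps the 3-jet. Along $S_2$ it changes $c_4$ by $\mu(x)$ times a continuous nonzero factor. For a sufficiently large function $\mu$ we therefore obtain a section of $\Omega$ covering $f$. (This is the quartic analogue of the cubic modification in [9, §4].) Gromov's theorem and (F4) finish the proof. ∎

## 4. Obstructions to cusp maps

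Cohomology has coefficients in $\mathbb Z/2$. For $g\colon P\to Q$, put $w_j=w_j(TP-g^*TQ)$. These classes depend only on the homotopy class of $g$.

**Proposition 4.** *Let $g\colon P\to Q$ be a cusp map, with $P$ closed.*

*(a) If $4\mid n$, then $w_{n+2}=w_1w_{n+1}$.*

*(b) If $n\ge4$, then $w_3w_{n+1}$ lies in the ideal generated by $w_{n+2},w_{n+3},w_{n+4}$.*

*(c) If $n=2$ and $w_1=0$, then $w_3(w_2^2+Sq^1y)=0$ for some $y\in H^3(P)$.*

Related relations for fold and Morin maps were found by Kalmár and Terpai [5]. The comparison of $K$ with $K\otimes L$ used below also underlies Kazarian's Legendre characteristic classes [6]. Part (a) expresses the vanishing of the Thom polynomial of the swallowtail, and I claim no novelty for that polynomial.

*Proof.* Let $i\colon S_1\to P$ be the inclusion, $i_!$ its Gysin map, and $l=w_1(L)$. We omit $i^*$ from the notation. On $S_1$ we have $TP-g^*TQ=K-L$, so
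$$w_j(K)=w_j+l\,w_{j-1}.\tag{5}$$
We also have the Porteous-type formula [8]
$$i_!(l^j)=w_{n+j},\qquad j\ge0.\tag{6}$$

To check (6), let $\pi\colon\mathbb P(g^*T^*Q)\to P$ be the projective bundle, with tautological line bundle $\gamma$ and $z=w_1(\gamma)$. The transpose of $dg$ is a section of $\operatorname{Hom}(\gamma,\pi^*T^*P)$. By (F2) it vanishes transversally along a copy of $S_1$, on which $\gamma=L^*$. Thus
$$i_!(l^j)=\pi_!\sum_a z^{j+a}\,w_{p-a}(TP).$$
Since $\pi_!z^{q-1+b}=w_b(-g^*TQ)$, this gives (6).

*Parts (a) and (b).* By Lemma 1(b) there is a section $v$ of $K$ over $S_1$ that spans $\kappa$ along $S_2$. Let $H^\#$ be the adjugate matrix of $H$. It has odd degree $n-1$ in $H$, so, like $H$, it defines a map $K\to K\otimes L$. The bundle map
$$\begin{pmatrix}H&H^\#v\\-v^{T}&\det H\end{pmatrix}\colon\ K\oplus\mathbb R\longrightarrow(K\otimes L)\oplus\mathbb R$$
has determinant $(\det H)^2+|H^\#v|^2$. This is positive everywhere, because along $S_2$ the matrix $H^\#$ is a nonzero multiple of the projection onto $\kappa$. Consequently
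$$w_k(K)=w_k(K\otimes L)=\sum_j\binom{n-j}{k-j}w_j(K)\,l^{k-j}.\tag{7}$$

If $4\mid n$, equation (7) with $k=2$ says $l\,w_1(K)=0$. By (5) this is $l^2=l\,w_1$. Applying $i_!$ gives (a).

If $n\ge4$, take $k=4$. Since $n-3$ is odd, (5) and (7) express $l\,w_3$ as a combination of $l^2,l^3,l^4$ with coefficients restricted from $P$. Applying $i_!$ gives (b).

*Part (c).* Here $w_1(K)=l$, so $L\cong\det K$. By (5), on $S_1$ we have $w_2=w_2(K)$ and $w_3=l\,w_2(K)$. Split $S_1$ along $S_2$ into
$$S^+=\{\det H\ge0\},\qquad S^-=\{\det H\le0\}.$$
On $S^+$ the form $H$ is nonzero and semidefinite. It orients $L$, so $l|S^+=0$.

Since $K^*\otimes\det K\cong K$, the Hessian is an endomorphism $\hat H$ of $K$. Locally $\hat H=JH$, where $J$ is a quarter turn. It is nonzero and traceless, and $\det\hat H=\det H$. Hence
$$E=\ker\big(\hat H-\sqrt{-\det H}\,\big)$$
is a continuous line subbundle of $K$ over $S^-$, equal to $\kappa$ over $S_2$. Since $\kappa$ is trivial, $E$ extends to an abstract line bundle over $S_1$.

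Put $\varepsilon=w_1(E)$ and
$$\delta=w_2(K\otimes E)=w_2(K)+l\varepsilon+\varepsilon^2.$$
Over $S^-$ the bundle $K\otimes E$ contains the trivial line $E\otimes E$, so $\delta|S^-=0$. As $l|S^+=0$ and $S_1=S^+\cup S^-$, we get $l\delta=0$.

Let $y=i_!\varepsilon$. The normal bundle $\operatorname{Hom}(K,L)$ has first Stiefel–Whitney class $l$, so $Sq^1y=i_!(\varepsilon^2+l\varepsilon)$. Also $i_!w_2(K)=w_2^2$ by (6). Therefore
$$w_3(w_2^2+Sq^1y)=w_3\,i_!\delta=i_!\big(w_2(K)\,l\delta\big)=0.\qquad∎$$

## 5. Proof of Theorem B

By (F4), it is enough to construct $\Omega$-maps whose classes $w_j$ violate Proposition 4.

### 5.1. A map $\mathbb{CP}^2\times S^2\times S^1\to\mathbb{CP}^2$

Let $S^1$ act on $Q=\mathbb{CP}^2$ by $z\cdot[y_0:y_1:y_2]=[y_0:zy_1:z^2y_2]$. The action is locally free away from three fixed points. The line $y_0+y_1+y_2=0$ misses these points.

Let $X=\mathbb{CP}^2\times S^2$. Project $X$ onto $S^2$, identify $S^2$ with this line, and let $g\colon X\to Q$ be a small generic perturbation of the resulting map. Define
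$$F\colon X\times S^1\to Q,\qquad F(x,z)=z\cdot g(x).$$

*$F$ is an $\Omega$-map.* By equivariance it suffices to check this near $z=1$. In flow-box coordinates $\mathbb R^3\times\mathbb R$ on $Q$, write $g=(\bar g,g_4)$. Then $F(x,e^{is})=(\bar g(x),g_4(x)+s)$, so $F$ has the same singularity types as $\bar g$. For jets $\mathbb R^6\to\mathbb R^3$, the complement of $\Omega$ consists of three sets:

* rank at most 1, of codimension $10$;
* rank 2 with Hessian of corank at least 2, of codimension $4+3=7$;
* rank 2 with Hessian of corank 1 and $c_3=c_4=0$, of codimension $4+1+2=7$.

Since $\dim X=6$, a generic $g$ avoids all three.

*$F$ is not homotopic to a cusp map.* Let $a$ and $b$ be the generators of $H^2(\mathbb{CP}^2)$ and $H^2(S^2)$. Since $H^2(X\times S^1)=H^2(X)$, the generator of $H^2(Q)$ pulls back to $b$. Hence
$$w=(1+a)^3(1+b)^{-3}=(1+a+a^2)(1+b).$$
Here $n=4$, $w_1=0$ and $w_6=a^2b\ne0$. This violates Proposition 4(a), and **disproves (S)**.

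### 5.2. A construction for all even $n$

Let $B$ be a closed connected manifold. Let $V$ and $\Lambda$ be Euclidean bundles over $B$, of ranks $n$ and $1$, with
$$w_1(TB)=w_1(V)=w_1(\Lambda)=:\lambda.$$
Let $s$ be a section of $\Lambda$ and $A$ a $\Lambda$-valued quadratic form on $V$. Assume:

> $(*)$ At each point of $B$, either the eigenvalues of $A$ are distinct and nonzero, or $A=0$ and $s\ne0$.

The sphere bundles $P=S(\mathbb R\oplus V)$ and $Q=S(\mathbb R\oplus\Lambda)$ are closed, connected and orientable. Their dimensions differ by $n-1$. Regard $Q$ as the fibrewise one-point compactification of $\Lambda$, and define a map over $B$ by
$$F\colon P\to\Lambda\subset Q,\qquad F(x_0,x)=s\,x_0+A(x).$$
The virtual bundle $TP-F^*TQ$ is the pullback of $V-\Lambda$. The bundle $P\to B$ has the section $(1,0)$, so the relations of Proposition 4 can be pulled back to $B$.

**Lemma 5.** *$F$ is an $\Omega$-map.*

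*Proof.* We must examine the critical points of $\varphi=sx_0+\sum r_ix_i^2$ on $S^n$, where the $r_i$ are the eigenvalues of $A$. If $A=0$, then $\varphi$ is a height function. So assume that the $r_i$ are distinct and nonzero.

Where $x_j\ne0$ for some $j\ge1$, the other variables are local coordinates, and
$$\varphi=r_j+sx_0-r_jx_0^2+\sum_{i\ge1,\ i\ne j}(r_i-r_j)x_i^2.$$
This function has nondegenerate Hessian.

At the poles $x_0=\pm1$, put $\sigma=\pm s$. Then
$$\varphi=\sigma+\sum_i\big(r_i-\tfrac\sigma2\big)x_i^2-\tfrac\sigma8|x|^4+O(|x|^6).$$
At most one quadratic coefficient vanishes, and if one does then $\sigma\ne0$. Since $\varphi$ is even in each variable, the type is $A_1$ or $A_3$. ∎

### 5.3. The case $n\ge4$

Let $B$ be the product of a Klein bottle and three copies of the orientable manifold $\mathbb{RP}^{n+3}$. Let $a,b,c$ be the degree-one generators for these three factors.

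The Klein bottle fibres over a circle. Let $\Lambda$ be the pullback of the Möbius bundle on that circle. Then $\lambda=w_1(TB)\ne0$ and $\lambda^2=0$, and $\Lambda$ has two sections $s,t$ without common zeros.

Let $V$ be the sum of $n$ line bundles with first Stiefel–Whitney classes
$$\underbrace{a,\dots,a}_{n-3},\quad b,\quad c,\quad a+b+c+\lambda.$$
Then $w_1(V)=\lambda$. The form $A(x)=t\sum_{j=1}^n j\,|x_j|^2$ satisfies $(*)$.

We have $w=w(V)(1+\lambda)$. So $w_j=0$ for $j\ge n+2$, and $w_3w_{n+1}=\lambda\,w_3(V)\,w_n(V)$.

Modulo $\lambda$ we have $w_1(V)=0$. By Newton's identity, $w_3(V)$ is then the sum of the cubes of the listed classes:
$$w_3(V)\equiv a^3+b^3+c^3+(a+b+c)^3=(a+b)(b+c)(c+a)\pmod\lambda.$$
Hence
$$w_3w_{n+1}=\lambda\,a^{n-3}\,b\,c\,(a+b+c)(a+b)(b+c)(c+a).$$
This is nonzero, because $a,b,c$ satisfy no relation in degree $n+3$. Proposition 4(b) is violated.

### 5.4. The case $n=2$

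Let $G$ be the Grassmannian of 2-planes in $\mathbb R^9$, let $V$ be its tautological bundle, and let $\Lambda=\det V$. Put $\lambda=w_1(V)$ and $e=w_2(V)$. Then $w_1(TG)=\lambda$, and $H^*(G)$ agrees with $(\mathbb Z/2)[\lambda,e]$ through degree 7.

Write $W=S^2V^*\otimes\Lambda=\Lambda\oplus W_0$, where $W_0$ consists of the traceless forms. If $V$ splits into line bundles, then $W\cong\Lambda\oplus\Lambda\oplus\mathbb R$. By the splitting principle, $w(W)=1+\lambda^2$.

Let $B$ be the unit sphere bundle of $W$, and pull $V$ and $\Lambda$ back to $B$. Then $w_1(TB)=\lambda$. The tautological section $(s,A)$ of $\Lambda\oplus W_0$ satisfies $(*)$. From $w=(1+\lambda+e)/(1+\lambda)$ we get $w_1=0$, $w_2=e$ and $w_3=\lambda e$.

Suppose $F$ were homotopic to a cusp map. By Proposition 4(c),
$$\lambda e\,(e^2+Sq^1y)=0\quad\text{for some }y\in H^3(B).$$
Since $w_3(W)=0$, the Gysin sequence gives exact sequences
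$$0\to H^k(G)\to H^k(B)\to H^{k-2}(G)\to0,$$
compatible with multiplication by $\lambda e$. This multiplication is injective on $H^4(G)$ and $H^2(G)$, hence on $H^4(B)$. Thus $e^2=Sq^1y$.

Complex lines in $\mathbb C^3\subset\mathbb R^9$ give a map $\mathbb{CP}^2\to G$. It lifts to $B$, because $\Lambda\subset W$ becomes trivial. On $\mathbb{CP}^2$ the class $e^2$ is nonzero, whereas $y$ pulls back to $H^3(\mathbb{CP}^2)=0$. This contradiction completes the proof of Theorem B. ∎

## 6. The error in the published proof of (S)

Lemma 4.4 of [9] asserts that $\kappa$, denoted there by $K_2$, is trivial over $S_2$ for every Morin map. Its proof compares two orientations of the normal line of $S_2$ in $S_1$ at cusp points. One comes from the index of the adjacent folds. The other comes from a canonical orientation of $\kappa$. That orientation of $\kappa$ flips across $S_3$, and the proof infers that agreement of the two orientations turns into disagreement there.

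However, the identification of $\kappa$ with the normal line degenerates along $S_3$, and it also changes sign. In the model (1) with $k=3$, up to fixed signs, the normal line is oriented by $d(Z_{tt})$ and $\kappa$ is oriented by $\operatorname{sign}(Z_{ttt})\,\partial_t$. Their pairing is $|Z_{ttt}|$, which is positive on both sides of $S_3$. So the comparison does not restrict the number of times a loop crosses $S_3$.

Thus $\kappa$ need not be trivial. The proof of Theorem A does not require it to be: the phase $\theta$ is defined only up to sign, and the cosine is even.
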